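\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\arXiv#1{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tn}[1]{\lVert #1\rVert_{\TT}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\DC}{DC}

\title[Localization for moir\'e heterostructures]{An elementary proof of localization for strained moir\'e heterostructures}
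\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker, Ge and Wittsten showed that the Dirac--Harper model of strained bilayer graphene is localized, spectrally and dynamically, for almost every moir\'e length, provided the interlayer coupling is strong and its two components are unequal. We give a short self-contained proof. Factoring one finite-volume determinant confines the resonant phases to a few exponentially short arcs. This takes the place of Lyapunov exponents, large deviation theorems and Green's function estimates. Double resonances are then removed by counting the roots of a polynomial in one variable, without the theory of semi-algebraic sets. The coupling threshold is explicit and depends only on the ratio of the two components.
\end{abstract}

\maketitle

\section{Introduction}

Two atomically thin crystals that are slightly out of register produce a moir\'e pattern, and the amplitude for an electron to tunnel between them varies on the scale of that pattern. Under a suitable shear strain it varies in one direction only. Timmel and Mele \cite{TM20} proposed a tight-binding model for bilayer graphene in this situation. Once the transverse quasi-momentum is fixed, it is a difference operator on $\ZZ$ with four components per site, and it is quasi-periodic when the moir\'e length $L$ is irrational.

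Becker, Ge and Wittsten \cite[Theorem 1]{BGW} proved that strong coupling makes this system an insulator for almost every $L$. They bound the Lyapunov exponents from below by complexification and then follow Klein \cite{K17} and Bourgain \cite{B05}. That route passes through a quantitative ergodic theorem for subharmonic functions, bounds on minors, semi-algebraic sets, and a paving argument for Green's functions. It originates in the work of Bourgain and Goldstein \cite{BG00}, which Bourgain and Jitomirskaya \cite{BJ00} extended to strips. Han and Schlag \cite{HS23} carried it out for block Jacobi matrices with positive Lyapunov exponents, with applications to stacked graphene. The recent papers \cite{CSZ26,WYZ26} address a different question, namely localization for scalar potentials at a fixed Diophantine frequency and typical phases.

Here we prove the theorem of \cite{BGW} directly. The only tools are linear algebra, Cauchy's estimate, the Borel--Cantelli lemma, the spectral theorem and two textbook inequalities for continued fractions.

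\smallsection{Notation}
We put $\TT=\RR/\ZZ$, $\tn{x}=\dist(x,\ZZ)$, $e(x)=e^{2\pi i x}$ and $\langle n\rangle=(1+n^2)^{1/2}$. Single bars denote the Euclidean norm on $\CC^4$ or Lebesgue measure, and double bars the $\ell^2$ or operator norm. The compression of an operator $H$ to an interval $I\subset\ZZ$ is $H_I$. For a matrix $T$, not necessarily square, $\sigma_{\min}(T)=\min_{\|v\|=1}\|Tv\|$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$.

\subsection{Main result and organization of the article}
Let $\alpha=1/L$. The Dirac--Harper Hamiltonian with phase $x$ acts on $\ell^2(\ZZ;\CC^4)$ by
\begin{equation}\label{eq:H}
(H(x,\alpha)u)_n=t\,(u_{n+1}+u_{n-1})+t_0u_n+V(x+n\alpha,\alpha)u_n .
\end{equation}
Here $t_0=\diag(\sigma_1,\sigma_1)$ and $t=\cos(2\pi\theta)\,t_0+\sin(2\pi\theta)\diag(\sigma_2,\sigma_2)$ are self-adjoint and unitary. The tunneling potential is
\[
V=\begin{pmatrix}0&W\\ W^{\intercal}&0\end{pmatrix},\qquad
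W(x,\alpha)=\begin{pmatrix} w_0U(x-\phi\alpha)& w_1U^-_{\rm c}(x)\\ w_1U^+_{\rm c}(x)& w_0U(x+\phi\alpha)\end{pmatrix},
\]
where $U(x)=\frac13(1+2\cos 2\pi x)$ and $U^\pm_{\rm c}(x)=\frac13(1-2\cos(2\pi x\pm\frac\pi3))$. The real parameters $\theta$ and $\phi$ are arbitrary and fixed. The operator $H_w(\theta,\phi,\vartheta)$ of \cite{BGW} is our $H(\vartheta,1/L)$. As there, the couplings are
\[
(w_0,w_1)=\rho\,(\kappa_0,\kappa_1),\qquad \kappa_0,\kappa_1\ge0,\quad\kappa_0\ne\kappa_1,
\]
and we rescale $\rho$ so that $\kappa_0+\kappa_1=1$.

Theorem \ref{theo:main} below states that if $\rho$ exceeds an absolute constant times $|\kappa_0-\kappa_1|^{-12}$, then for every phase $\vartheta$ and almost every $L$ the operator has pure point spectrum, exponentially decaying eigenfunctions, and dynamical localization. This is the localization theorem of \cite{BGW} in full. We do not discuss their results on weak coupling or Cantor spectrum.

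The proof works with one quantity, the smallest singular value $r_N$ of an exponentially weighted piece of $H-E$ of length about $2N$. Where a solution of $Hu=Eu$ is not small compared with its values nearby, $r_N$ is at most of order $\rho^{-N}$. On the other hand, $r_N$ is bounded below by a determinant divided by a power of a norm, and the powers of $\rho$ in this quotient cancel. For most phases this gives $r_N\ge\Gamma^{-N}$ with $\Gamma$ independent of $\rho$. Since $r_N$ is $1$-Lipschitz in $E$, the energy can be replaced by a nearby eigenvalue of a central box, and the minimum over those eigenvalues is again the smallest singular value of one matrix.

Several ideas are borrowed. The plan of excluding double resonances through the spectrum of a central box is due to Bourgain and Goldstein \cite{BG00}. So are the use of polynomial approximation and the counting argument of Proposition \ref{prop:freq}, which is a variant of their Lemma 6.1. The use of the top Fourier coefficient goes back to Herman \cite{H83}, and the weight to Combes and Thomas \cite{CT73}. Polynomial determinants and trigonometric products along continued fraction denominators are central to Jitomirskaya's proof \cite{J99}. Zeros of determinants are studied in much greater depth in \cite{GS11,HS22}, and our tensor product is a matrix version of the resultants used in \cite{GS11}. Dynamical localization is deduced by counting eigenfunctions, as in \cite{DJLS96,BJ00}. What we add is the use of $r_N$, with the short proofs of Proposition \ref{prop:arcs} and Lemma \ref{lem:intervals} that it allows.

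\smallsection{Outline of article}
\begin{itemize}
\item In Section \ref{sec:basic} we define $r_N$ and show that resonant phases are rare, see Proposition \ref{prop:arcs}.
\item In Section \ref{sec:AL} we state Theorem \ref{theo:main}, remove the moir\'e lengths that allow double resonances, and prove localization for the remaining ones.
\end{itemize}

\section{The weighted Hamiltonian and its resonant phases}\label{sec:basic}

Throughout the article we put
\begin{equation}\label{eq:constants}
c=\tfrac13|\kappa_0-\kappa_1|^{1/2},\qquad \Gamma=(605/c)^{12},\qquad\text{and assume}\quad \rho\ge4\Gamma^2 .
\end{equation}

\subsection{Basic properties}
Since $|U|,|U_{\rm c}^\pm|\le1$, we have $\|V\|\le\rho$ and $\|H(x,\alpha)\|\le\rho+3$. All energies $E$ below lie in $[-\rho-3,\rho+3]$.

The potential has the form $V=e(x)V_++V_0+e(-x)V_-$ with coefficients depending on $\alpha$. The coefficient of $e(x)$ in $W$ is
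\[
\frac13\begin{pmatrix}w_0e(-\phi\alpha)&-w_1e^{-i\pi/3}\\-w_1e^{i\pi/3}&w_0e(\phi\alpha)\end{pmatrix},
\]
whose determinant is $(w_0^2-w_1^2)/9=\pm(c\rho)^2$. Hence, for all $\alpha$,
\begin{equation}\label{eq:top}
|\det V_+|=(c\rho)^4 .
\end{equation}

If $u\colon\ZZ\to\CC^4$ solves $Hu=Eu$ and $a<b$, then \eqref{eq:H} gives
\begin{equation}\label{eq:cut}
(H-E)\ind_{[a,b]}u=\ind_{\{a-1\}}tu_a-\ind_{\{a\}}tu_{a-1}-\ind_{\{b\}}tu_{b+1}+\ind_{\{b+1\}}tu_b .
\end{equation}

\subsection{Exponential weights}
Let $\Lambda$ be multiplication by $\rho^{-|n|}$ and put $A(x,\alpha)=\Lambda H(x,\alpha)\Lambda^{-1}$. The conjugation multiplies each hopping block by $\rho$ or $\rho^{-1}$ and leaves the diagonal blocks unchanged. Therefore
\begin{equation}\label{eq:norm}
\|A(x,\alpha)-E\|\le 2\rho+1+\rho+|E|\le5\rho .
\end{equation}

\begin{defi}
For an integer $N\ge2$ let
\[
r_N(x,\alpha,E)=\min\big\{\|(A(x,\alpha)-E)v\|:\ \|v\|=1,\ \supp v\subset[-N+1,N-1]\big\}.
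\]
The phase $x$ is \emph{resonant} (for $N,\alpha,E$) if $r_N(x,\alpha,E)<\Gamma^{-N}$.
\end{defi}

The function $r_N$ is $1$-Lipschitz in $E$. It controls solutions as follows.

\begin{lemm}\label{lem:step}
If $u\colon\ZZ\to\CC^4$ solves $H(x,\alpha)u=Eu$, then for every $m\in\ZZ$
\[
r_N(x+m\alpha,\alpha,E)\,|u_m|\le2\rho^{1-N}\max_{|k-m|\le N}|u_k| .
\]
\end{lemm}

\begin{proof}
Translating $u$ by $m$ replaces $x$ by $x+m\alpha$, so we may take $m=0$. The vector $v=\Lambda\ind_{[-N+1,N-1]}u$ has norm at least $|u_0|$. By \eqref{eq:cut}, $(A-E)v=\Lambda(H-E)\ind_{[-N+1,N-1]}u$ is supported on the four sites $\pm(N-1),\pm N$, and each of its values has norm at most $\rho^{1-N}\max_{|k|\le N}|u_k|$.
\end{proof}

\subsection{Covering the resonant phases}
The next proposition is our substitute for a large deviation theorem.

\begin{prop}\label{prop:arcs}
Suppose that
\begin{equation}\label{eq:sep}
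\tn{k\alpha}\ge\frac1{2N}\qquad\text{for }0<k<N .
\end{equation}
Then, for every $E$, the resonant phases are covered by $24N^2$ arcs of length $2^{1-N}$.
\end{prop}

\begin{proof}
Let $I=[-2N+1,N]$ and $D(x)=\det(H(x,\alpha)-E)_I$, a determinant of size $12N$. We estimate $\prod_{j=0}^{N-1}|D(x+j\alpha)|$ from both sides.

By translation and conjugation, $D(x+j\alpha)=\det(A(x,\alpha)-E)_{I+j}$. For $0\le j<N$ the interval $I+j$ contains $[-N,N]$. So the last matrix has one singular value at most $r_N(x,\alpha,E)$, and by \eqref{eq:norm} the others are at most $5\rho$. Thus
\begin{equation}\label{eq:upper}
|D(x+j\alpha)|\le(5\rho)^{12N}r_N(x,\alpha,E),\qquad 0\le j<N .
\end{equation}

Next, $e(12Nx)D(x)$ is a polynomial of degree $24N$ in $e(x)$. Its leading coefficient is $\prod_{n\in I}\det(e(n\alpha)V_+)$, of modulus $(c\rho)^{12N}$ by \eqref{eq:top}. Write its roots as $|\zeta_l|e(y_l)$. The distance from $e(x)$ to the ray $[0,\infty)\,e(y)$ is at least $2\tn{x-y}$, so
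\begin{equation}\label{eq:factor}
|D(x)|\ge(c\rho)^{12N}\prod_{l=1}^{24N}2\tn{x-y_l}.
\end{equation}

Suppose that $x$ lies outside the $24N^2$ arcs of length $2^{1-N}$ centred at the points $y_l-j\alpha$, $0\le j<N$. Fix $l$, and list the numbers $\tn{x+j\alpha-y_l}$ in increasing order as $d_0\le\dots\le d_{N-1}$. Then $d_0\ge2^{-N}$. Moreover, the arc $[-d_k,d_k]$ contains $k+1$ points that are $1/(2N)$-separated by \eqref{eq:sep}, whence $2d_k\ge k/(2N)$. Using $N!\ge(N/e)^N$ we get
\[
\prod_{j=0}^{N-1}2\tn{x+j\alpha-y_l}\ge2^{1-N}\frac{(N-1)!}{(2N)^{N-1}}\ge(4e)^{-N}\ge11^{-N}.
\]
With \eqref{eq:upper} and \eqref{eq:factor} this yields
\[
\big((5\rho)^{12N}r_N(x,\alpha,E)\big)^N\ge\prod_{j=0}^{N-1}|D(x+j\alpha)|\ge(c\rho)^{12N^2}11^{-24N^2}.
\]
Hence $r_N(x,\alpha,E)\ge(c/605)^{12N}=\Gamma^{-N}$.
\end{proof}

\section{Localization for almost every moir\'e length}\label{sec:AL}

So far the frequency has been fixed and the phase has varied. We now fix the phase and vary the frequency, in order to prove the following theorem.

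\begin{theo}\label{theo:main}
Let $\rho\ge4\Gamma^2$, with $\Gamma$ as in \eqref{eq:constants}, and fix $\theta,\phi,\vartheta\in\RR$. For almost every $L>0$ the operator $H=H(\vartheta,1/L)$ has the following properties.
\begin{enumerate}
\item[(i)] Its spectrum is pure point, and every eigenfunction satisfies $|u_n|\le C_u\,\rho^{-|n|/5}$.
\item[(ii)] If $p\ge0$ and $|\psi_n|=\mathcal O(\langle n\rangle^{-33p-35})$, then
\[
\sup_{s\in\RR}\ \sum_{n\in\ZZ}\langle n\rangle^{2p}\,|(e^{-isH}\psi)_n|^2<\infty .
\]
\end{enumerate}
\end{theo}

The case $p=1$ of (ii) is the dynamical localization of \cite{BGW}. The class of initial states is left implicit there. Some decay is needed already at $s=0$, and (ii) covers all rapidly decaying states, in particular finitely supported and Gaussian ones.

\subsection{Preliminaries}
For $0<\gamma<1$ let
\[
\DC_\gamma=\{\alpha\in\RR:\ \tn{k\alpha}\ge\gamma k^{-2}\text{ for all }k\ge1\}.
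\]
Countably many of these sets cover almost every real number, and $\alpha\mapsto1/\alpha$ preserves null sets. It therefore suffices to fix $\gamma$ and an interval $J=[\alpha_0,\alpha_0+1]$, and to treat almost every $\alpha\in J\cap\DC_\gamma$.

The continued fraction denominators $q_j$ of an irrational $\alpha$ satisfy, for $j\ge2$,
\[
\tn{k\alpha}>\frac1{2q_j}\quad(0<k<q_j),\qquad \tn{q_j\alpha}<\frac1{q_{j+1}},
\]
see \cite{Kh}. So \eqref{eq:sep} holds for $N=q_j$. If $\alpha\in\DC_\gamma$, then also
\begin{equation}\label{eq:growth}
q_{j+1}\le q_j^2/\gamma\le q_j^3\qquad\text{for large }j .
\end{equation}

We write $\eta=\Gamma^{-N}$, and let $\mathcal D_N$ be the set of $\alpha\in J$ satisfying \eqref{eq:sep}. It is obtained from $J$ by removing at most $\sum_{k<N}(k+1)\le N^2$ intervals. Whenever $N$ is said to be large, the threshold does not depend on $x$, $E$ or the solution under consideration.

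\subsection{Removing double resonances}
Define
\[
K(\alpha)=H(\vartheta,\alpha)_{[-N^3,N^3]},\qquad f_N(x,\alpha)=\min_{E\in\Spec K(\alpha)}r_N(x,\alpha,E).
\]
Since $K(\alpha)$ has at most $12N^3$ eigenvalues, Proposition \ref{prop:arcs} gives
\begin{equation}\label{eq:area}
|\{x\in\TT:f_N(x,\alpha)<\eta\}|\le576N^52^{-N}\qquad\text{for }\alpha\in\mathcal D_N .
\end{equation}
In the variable $\alpha$ we need only a bound on the number of intervals.

\begin{lemm}\label{lem:intervals}
For large $N$ and every $x\in\TT$ there is a union $Y_x$ of at most $130N^8$ intervals such that
\[
\{\alpha\in\mathcal D_N:f_N(x,\alpha)<\eta/2\}\subset Y_x\subset\{\alpha\in\mathcal D_N:f_N(x,\alpha)<\eta\}.
\]
\end{lemm}

\begin{proof}
Regard $A(x,\alpha)$ as a map from $\ell^2([-N+1,N-1];\CC^4)$ to $\ell^2([-N,N];\CC^4)$, let $\iota$ be the inclusion between these spaces, and put
\[
T(\alpha)=A(x,\alpha)\otimes\operatorname{id}-\iota\otimes K(\alpha).
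\]
This matrix has at most $64N^4$ columns. For real $\alpha$, a unitary diagonalization of $K(\alpha)$ turns it into the direct sum of the maps $A(x,\alpha)-E\iota$ over the eigenvalues $E$ of $K(\alpha)$. Hence
\[
f_N(x,\alpha)=\sigma_{\min}(T(\alpha)).
\]
In particular $f_N$ is jointly continuous.

The entries of $T(\alpha)$ are linear combinations of exponentials $e(\lambda\alpha)$ with real $\lambda$, $|\lambda|\le N^3+|\phi|$. So $T$ is entire, and $\|T(\alpha)\|\le e^{CN^3}$ for complex $\alpha$ with $|\alpha-\alpha_0|\le2$, where $C$ does not depend on $x$ or $N$. Let $\widetilde T$ be the Taylor polynomial of $T$ of degree $N^4$ at $\alpha_0$. By Cauchy's estimate, on $J$ we have
\[
|f_N(x,\cdot)-\sigma_{\min}(\widetilde T)|\le\|T-\widetilde T\|\le e^{CN^3}2^{-N^4}\le\eta/8
\]
for large $N$. Choose $\beta\in(5\eta/8,7\eta/8)$ which is not a singular value of $\widetilde T(\alpha_0)$. Then
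\[
Y_x=\mathcal D_N\cap\{\alpha\in J:\sigma_{\min}(\widetilde T(\alpha))<\beta\}
\]
satisfies both inclusions. The boundary points in $J$ of the set in braces are roots of $\det(\widetilde T(\alpha)^*\widetilde T(\alpha)-\beta^2)$. This is a polynomial in the real variable $\alpha$ of degree at most $128N^8$, and it does not vanish at $\alpha_0$. So that set has at most $128N^8+1$ components, and intersecting with $\mathcal D_N$ adds at most $N^2$.
\end{proof}

\begin{prop}\label{prop:freq}
Let $\mathcal B_N$ be the set of $\alpha\in\mathcal D_N\cap\DC_\gamma$ such that
\[
f_N(\vartheta+m\alpha,\alpha)<\eta/2\quad\text{for some integer $m$ with } N^{10}\le|m|\le N^{40}.
\]
Then $|\mathcal B_N|\le131N^{-2}$ for large $N$.
\end{prop}

\begin{proof}
For $\alpha\in\mathcal B_N$ let $m(\alpha)$ be the least such $m$. For $x\in\TT$ put
\[
F_x=\{\alpha\in\mathcal B_N:\vartheta+m(\alpha)\alpha\equiv x\bmod1\}\subset Y_x .
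\]
Changing variables on each level set of $m(\cdot)$ gives
\[
N^{10}|\mathcal B_N|\le\int_{\mathcal B_N}|m(\alpha)|\,d\alpha=\int_\TT\#F_x\,dx .
\]

The points of $F_x$ are $\varepsilon$-separated, where $\varepsilon=\gamma N^{-120}/4$. Indeed, let $\alpha\ne\alpha'$ lie in $F_x$, with $m=m(\alpha)$ and $m'=m(\alpha')$, so that $m\alpha\equiv m'\alpha'\bmod 1$. If $m=m'$, then $|\alpha-\alpha'|\ge1/|m|\ge\varepsilon$. Otherwise
\[
N^{40}|\alpha-\alpha'|\ge\tn{m'(\alpha'-\alpha)}=\tn{(m-m')\alpha}\ge\gamma(2N^{40})^{-2}.
\]

An interval of length $\ell$ contains at most $1+\ell/\varepsilon$ such points. By Lemma \ref{lem:intervals},
\[
\#F_x\le130N^8+\varepsilon^{-1}|\{\alpha\in\mathcal D_N:f_N(x,\alpha)<\eta\}| .
\]
We integrate in $x$ and use Fubini's theorem and \eqref{eq:area}. For large $N$ the result is
\[
N^{10}|\mathcal B_N|\le130N^8+576\,\varepsilon^{-1}N^52^{-N}\le131N^8.\qedhere
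\]
\end{proof}

By the Borel--Cantelli lemma, almost every $\alpha\in J\cap\DC_\gamma$ lies in only finitely many of the sets $\mathcal B_N$. We fix such an $\alpha$ for the rest of the proof and write $H=H(\vartheta,\alpha)$.

\subsection{Decay of generalized eigenfunctions}
Both parts of the theorem follow from one uniform estimate.

\begin{prop}\label{prop:decay}
There is an integer $R_0\ge1$ with the following property. Let $Hu=Eu$ with $|u_k|\le1+|k|$ for all $k$, and suppose that $\|\ind_{[-R,R]}u\|\ge2^{-R}$ for some integer $R\ge R_0$. Then
\[
|u_n|\le\rho^{-|n|/5}\qquad\text{for }|n|\ge R^{33}.
\]
\end{prop}

\begin{proof}
Given such an $n$, let $N$ be the largest continued fraction denominator of $\alpha$ with $N^{11}\le|n|$. By the choice of $R_0$ we can make $N$ as large as we please. Then $\alpha\in\mathcal D_N\setminus\mathcal B_N$, and \eqref{eq:growth} gives $|n|<N^{33}$. In particular $N>R$.

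\emph{Step 1: $E$ is close to $\Spec K(\alpha)$.}
The phases $\vartheta+m\alpha$ with $|m|\le N^3$ have mutual distances at least $\gamma/(4N^6)>2^{1-N}$. By Proposition \ref{prop:arcs}, at most $24N^2$ of them are resonant. So we can find $a\in(-N^3,-N]$ and $b\in[N,N^3)$ such that the phases at the four sites $m=a-1,a,b,b+1$ are all non-resonant. At these sites Lemma \ref{lem:step} gives $|u_m|\le4N^3\rho\,(\Gamma/\rho)^N$.

The vector $v=\ind_{[a,b]}u$ has norm at least $2^{-R}\ge2^{-N}$. Since $K(\alpha)$ is self-adjoint and $\rho\ge4\Gamma^2$, it follows from \eqref{eq:cut} that
\[
\dist(E,\Spec K(\alpha))\le\frac{\|(K(\alpha)-E)v\|}{\|v\|}\le8N^3\rho\Big(\frac{2\Gamma}\rho\Big)^N\le8N^3\rho\,2^{-N}\eta\le\frac\eta4 .
\]

\emph{Step 2: iteration.}
If $|m-n|\le|n|/2$, then $N^{10}\le|m|\le N^{40}$. As $\alpha\notin\mathcal B_N$ and $r_N$ is $1$-Lipschitz in $E$, Step 1 implies $r_N(\vartheta+m\alpha,\alpha,E)\ge\eta/4$. By Lemma \ref{lem:step} and $\Gamma\le\sqrt\rho/2$,
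\[
|u_m|\le8\rho\,(\Gamma/\rho)^N\max_{|k-m|\le N}|u_k|\le\rho^{-N/2}\max_{|k-m|\le N}|u_k| .
\]
Starting at $m=n$, we can apply this $\lfloor|n|/(2N)\rfloor$ times without moving further than $|n|/2$ from $n$. Since $N\le|n|^{1/11}$ and $|n|$ is large,
\[
|u_n|\le\rho^{-|n|/4+N/2}(1+2|n|)\le\rho^{-|n|/5}.\qedhere
\]
\end{proof}

\subsection{Spectral and dynamical localization}

\begin{proof}[Proof of Theorem \ref{theo:main}]
(i) Let $u\ne0$ solve $Hu=Eu$ with $|u_n|=\mathcal O(\langle n\rangle)$. A non-zero multiple of $u$ satisfies the hypotheses of Proposition \ref{prop:decay} for all large $R$. Hence $|u_n|\le C_u\rho^{-|n|/5}$, and $E$ is an eigenvalue.

By Schnol's theorem such a solution exists for spectrally almost every $E$. We recall the argument. Let $\mu$ be the spectral measure of a standard basis vector $\delta$. For each $n\in\ZZ$ and $1\le k\le4$, the functional $g\mapsto(g(H)\delta)_{n,k}$ has norm at most $1$ on $L^2(\mu)$. So it equals $\int g\,u_{n,k}\,d\mu$ for a function $u_{n,k}(E)$ with $\int|u_{n,k}|^2d\mu\le1$. For $\mu$-almost every $E$ we then have $Hu(E)=Eu(E)$ and $\sum_n\langle n\rangle^{-2}|u_n(E)|^2<\infty$, and the coordinate of $u(E)$ at $\delta$ equals $1$.

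Thus every such $\mu$ is carried by the countable set of eigenvalues, and the spectrum is pure point.

(ii) Take an orthonormal basis of eigenfunctions. For each of its elements $u$, let $R(u)$ be the least integer $R\ge R_0$ with $\|\ind_{[-R,R]}u\|\ge2^{-R}$. If $R(u)=R$, then Proposition \ref{prop:decay} gives
\[
\|\langle\cdot\rangle^pu\|\le C_pR^{33p},\qquad\|\ind_{[-R^{33},R^{33}]}u\|^2\ge\tfrac12 .
\]
By the second bound and Bessel's inequality, at most $8(2R^{33}+1)$ basis elements have $R(u)=R$. If $R(u)=R>R_0$, then minimality and the decay of $\psi$ give
\[
|\langle\psi,u\rangle|\le2^{1-R}\|\psi\|+\|\ind_{\{|n|\ge R\}}\psi\|\le CR^{-33p-69/2}.
\]
After increasing $C$, the resulting bound also holds for $R=R_0$. Expanding $\psi$ in the basis, we obtain for all $s\in\RR$
\[
\|\langle\cdot\rangle^pe^{-isH}\psi\|\le\sum_u|\langle\psi,u\rangle|\,\|\langle\cdot\rangle^pu\|\le C'\sum_{R\ge R_0}R^{-3/2}<\infty.\qedhere
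\]
\end{proof}

\begin{rem}
The assumption $\kappa_0\ne\kappa_1$ enters only through \eqref{eq:top}, and the case $w_0=w_1$ is excluded here as it is in \cite{BGW}. Proposition \ref{prop:arcs} uses that $V$ is a trigonometric polynomial in $x$ with invertible top coefficient, so the argument as given does not recover the results of \cite{K17,HS23} for general analytic potentials.
\end{rem}

\end{document}
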